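\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\cM}{{\cal M}}
\newcommand{\tz}{\tilde\zeta}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Associated $J/\psi+\gamma$ production with one polarized proton\\[3pt]
as a linear probe of the polarized gluon distribution}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The double-spin asymmetry in $J/\psi+\gamma$ production needs two polarized
protons and is quadratic in the polarized gluon distribution. We show that one
polarized proton is enough. The absorptive part of the one-loop amplitude for
$gg\to J/\psi+\gamma$ gives the decay leptons an azimuthal asymmetry that is
linear in $\Delta g/g$, and so fixes its sign. We calculate this asymmetry
analytically in the color singlet model, with full dependence on the charm
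mass. Its dominant harmonic grows like $\alpha_s p_T/M_\psi$.
\end{abstract}

The polarized gluon distribution $\Delta g$ remains a central question in spin
physics. Even its sign has been debated: global fits have admitted negative
solutions~\cite{zhou}, which were later disfavored by positivity and by further
data~\cite{sign}. Charmonium is a natural probe, since it is made mostly by
gluon fusion. The double-spin asymmetry $A_{LL}$ for inclusive $J/\psi$
production is known in nonrelativistic QCD at leading~\cite{klasen} and
next-to-leading order~\cite{feng}, and has recently been studied for low
energies~\cite{sharma}.

A $J/\psi$ recoiling against a hard photon is simpler, because in the color
singlet model the only lowest order mechanism is~\cite{drees}
\begin{equation}
g(k_1)+g(k_2)\to J/\psi(2p)+\gamma(k). \label{proc}
\end{equation}
Following a proposal of Sridhar~\cite{sridhar}, Doncheski and Kim~\cite{DK}
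calculated its parton level asymmetry $\hat a_{LL}$ and showed that, at fixed
kinematics, $A_{LL}$ is $\hat a_{LL}$ times the product of two gluon
polarizations. This method has two limitations. It is blind to the sign of
$\Delta g$, and it cannot be used with a polarized target in an unpolarized
beam, as proposed for the LHC~\cite{lhcspin}. Later work has added higher
order corrections to the unpolarized rate and to the polar anisotropy of the
decay~\cite{liwang,lansberg}.

Here we remove both limitations. We show that with one longitudinally polarized
proton the decay leptons have azimuthal asymmetries
\begin{equation}
A_j=-\alpha_s\,(1+\hat a_{LL})\,b_j\,\frac{\Delta g(x_a,Q^2)}{g(x_a,Q^2)},
\qquad j=1,2, \label{main}
\end{equation}
at lowest nonvanishing order, where $x_a$ is the momentum fraction in that
proton. The $A_j$ are defined in Eq.~(\ref{Adef}). Both $b_j$ are given as
elementary integrals in Eq.~(\ref{I}), and the dominant one is evaluated in
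Eqs.~(\ref{b1})--(\ref{H}).

The idea that a loop phase produces such an asymmetry is due, for the Drell-Yan
process, to Pire and Ralston~\cite{PR} and to Carlitz and Willey~\cite{CW}; see
also Ref.~\cite{yokoya}. There the gluon competes with polarized quarks.
Single-spin asymmetries for quarkonia were considered by Gupta~\cite{gupta},
but in terms of unknown phases of long-distance matrix elements. In
Eq.~(\ref{main}) the phase is perturbative, no quark distribution appears, and
the $J/\psi$ wavefunction cancels. We know of no earlier calculation of the
$b_j$. The absorptive part that determines them does not enter the observables
of Ref.~\cite{liwang}.

We begin with the helicity amplitudes. We set $m_c=1$, so that the $J/\psi$
mass is $M=2$. Let $\theta$ be the angle between $k_1$ and the $J/\psi$ in the
parton center of mass frame, and define
\begin{gather}
w=\tfrac12(\hat s-4),\quad n=w+2,\quad \chi=w+1,\quad \beta=\sqrt{w/n},\quad
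r=1+\cos\theta,\quad \bar r=1-\cos\theta,\nonumber\\
a=2+\tfrac12wr,\qquad h=a+w,\qquad \kappa=\sqrt{nr\bar r/2}.
\end{gather}
A bar on any function denotes $r\leftrightarrow\bar r$. Thus $a=2p\cdot k_2$,
$\bar a=2p\cdot k_1$ and $p_T=\beta^2\kappa$. We work in the $J/\psi$ rest frame,
with right-handed axes, the third opposite to the photon and the first along
the transverse part of $k_1$. A vector is written $(A^+,A^-,A_\perp)$, with
$A^\pm=A^0\pm A^3$, $A_\perp=A^1+iA^2$ and $\tilde A_\perp=A^1-iA^2$. Then
\begin{equation}
p=(1,1,0),\quad k=(0,w,0),\quad k_1=(r,\tfrac12n\bar r,\kappa),\quad
k_2=(\bar r,\tfrac12nr,-\kappa).
\end{equation}
For a massless momentum we put $\zeta=A_\perp/A^+$, so that $\zeta_1=\kappa/r$,
$\zeta_2=-\kappa/\bar r$ and $\zeta_1\zeta_2=-n/2$.

We use the second order form of the fermion Feynman rules~\cite{second}, in
which the charm line is a $2\times2$ matrix $\cM$. The propagator is
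$1/(1-P^2)$ and the two-boson vertex is $2\epsilon\cdot\epsilon'$. A boson that
brings momentum $K$ to the line gives
$\epsilon\cdot(P+P')+\Sigma(K,\epsilon)$, where $\Sigma(A,B)$ is the traceless
part of $(A^0-\vec A\cdot\vec\sigma)(B^0+\vec B\cdot\vec\sigma)$. The quark end
is on the left, and a sum over intermediate quark spins is a matrix product.
Writing $\cM=\cM_0+\vec\cM\cdot\vec\sigma$, the spin triplet projection makes
the $J/\psi$ amplitude proportional to $\vec\epsilon_\psi^{\,*}\cdot\vec\cM$.
Helicities $+1$, $0$, $-1$ therefore correspond to $\cM_{12}$, $\cM_3$,
$\cM_{21}$. We write $\cM\doteq\{\cM_3;\cM_{21}\}$, an equality up to multiples
of $1$ and $\sigma_+=(\sigma_1+i\sigma_2)/2$. In this notation
\begin{equation}
\Sigma(A,B)\doteq\big\{\tfrac12(A^-B^+-A^+B^-+A_\perp\tilde B_\perp
-\tilde A_\perp B_\perp);\ A^+B_\perp-A_\perp B^+\big\}. \label{Sig}
\end{equation}

An incoming gluon of positive helicity has a polarization vector $e$ with
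$2e\cdot A=\sqrt2(A^+\zeta-A_\perp)$. Any two such vectors are orthogonal, and
the spin vertex $\Sigma$ vanishes for them. It also vanishes for an outgoing
photon of negative helicity. If both gluons have helicity $+$, a spin triplet
can therefore be made at tree level only with a photon of helicity $+$. For
this photon $2\epsilon\cdot A=-\sqrt2A_\perp$, and the spin vertex is
$\Gamma=-\sqrt2\,w\sigma_+$. The diagrams with the photon at an end of the line
give $2\zeta_1\zeta_2(w+4)\Gamma/(wa\bar a)$ for each end, and those with the
photon in the middle give $-4\zeta_1\zeta_2\Gamma/(a\bar a)$. Omitting
couplings, color and multiples of $1$,
\begin{equation}
\cM^{\rm Born}(++)=\frac{8\sqrt2\,n}{a\bar a}\,\sigma_+ . \label{born}
\end{equation}
The $J/\psi$ has helicity $+1$ at every angle. The other amplitudes follow by
crossing and parity, and give the asymmetry of Ref.~\cite{DK},
\begin{equation}
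1+\hat a_{LL}=\frac{2\hat\sigma(++)}{\hat\sigma(++)+\hat\sigma(+-)}
=\frac{8n^2}{4n^2+r^2a^2+\bar r^2\bar a^2}. \label{all}
\end{equation}
(For opposite gluon helicities the $J/\psi$ spin lies along one of the gluons.
All three helicities then occur, rather than the one listed in Ref.~\cite{DK},
but Eq.~(\ref{all}) is unaffected.)

We now define the single-spin asymmetry. Let $\sigma_\pm$ be the cross section
for helicity $\pm$ of the polarized proton, at fixed momentum fractions $x_a$,
$x_b$ and fixed $|\cos\theta|$. In each event we take $k_1$ along the beam that
makes an acute angle with the $J/\psi$ in the parton center of mass frame,
\emph{whether or not this is the polarized beam}. With $\vartheta,\varphi$ the
angles of either lepton in the axes above, we write
\begin{equation}
\frac{d\sigma_+}{d\Omega}-\frac{d\sigma_-}{d\Omega}
=\frac{3}{16\pi}(\sigma_++\sigma_-)
\big[A_1\sin2\vartheta\sin\varphi+A_2\sin^2\vartheta\sin2\varphi\big].
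\label{Adef}
\end{equation}

No tree process contributes to the left side. Without an absorptive part,
parity and time reversal together make the squared amplitude invariant under
reversal of all helicities at fixed momenta. This removes the Born term, real
emission and its collinear counterterms, and hence every channel with an
incoming quark. At order $\alpha\alpha_s^3$ only the interference of the Born
and one-loop amplitudes for (\ref{proc}) is left. Moreover, the polarized gluon
is $k_1$ or $k_2$ with the same weight $\Delta g(x_a)g(x_b)$. The two cases give
\begin{equation}
d\hat\sigma(++)-d\hat\sigma(--)\pm\big[d\hat\sigma(+-)-d\hat\sigma(-+)\big],
\end{equation}
so opposite gluon helicities cancel exactly in their sum.

For helicities $++$ and a photon of helicity $+$, we define
\begin{equation}
\alpha_s\{b_1;b_2\}={\rm Im}\,
\frac{\{\cM_3;\cM_{21}\}^{\text{one loop}}}{\cM_{12}^{\rm Born}}.
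\end{equation}
The distribution of the lepton direction $\hat u$ is
$|\vec\cM|^2-|\vec\cM\cdot\hat u|^2$, and
$\vec\cM\cdot\hat u=\cM_3\cos\vartheta
+\frac12\sin\vartheta\,(\cM_{12}e^{i\varphi}+\cM_{21}e^{-i\varphi})$.
Apart from corrections even in $\varphi$, it is proportional to
\begin{equation}
1+\cos^2\vartheta-2\alpha_s\big(b_1\sin2\vartheta\sin\varphi
+b_2\sin^2\vartheta\sin2\varphi\big).
\end{equation}
The distribution for $--$ follows from $\varphi\to-\varphi$. Taking the
difference and using Eq.~(\ref{all}) gives Eq.~(\ref{main}).

It remains to find the $b_j$. In our conventions the Feynman rules are invariant
under complex conjugation combined with reflection in the scattering plane. The
imaginary part is therefore the unitarity sum
$\frac12\sum_X\int d\Phi_X\,\cM(X\to f)\,\cM(gg\to X)$. The states with two
nonvanishing tree factors are $X=gg$, $c\bar c\gamma$, $c\bar c$ and
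$c\bar cg$. The first two do not contribute. Gluon scattering takes $++$ only
into $++$, so by Eq.~(\ref{born}) the $gg$ cut, including its infrared
divergence, is a multiple of $\sigma_+$. In the $c\bar c\gamma$ cut the pair
rescatters at vanishing relative velocity. Only the spin independent Coulomb
term survives the vanishing phase space, and it multiplies the Born amplitude.

The other two cuts are finite. In the $c\bar c$ cut the pair exchanges a gluon
and emits the photon. In the $c\bar cg$ cut one heavy quark is a spectator and
the other undergoes $cg\to c\gamma$. By charge conjugation we may attach the
photon to the quark and multiply by two. In both cuts the intermediate quark
has momentum
\begin{equation}
l=(x,\,n-\xi x,\,\lambda),\qquad
\lambda\tilde\lambda=\rho(x)\equiv-\xi x^2+nx-1,
\end{equation}
with $x$ between the zeros of $\rho$. Let $\langle\cdots\rangle$ be the average
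over the phase of $\lambda$. For $c\bar c$ we have $\xi=n/2$ and
$d\Phi=dx\,\langle\cdots\rangle/16\pi$. For $c\bar cg$ we have $\xi=\chi$ and
$d\Phi=dx\,\langle\cdots\rangle/8\pi$. We put $L_i=2l\cdot k_i$ and
$X_i=x\zeta_i-\lambda$, and note that $2l\cdot k=wx$.

First, we consider the $c\bar c$ cut. The singlet amplitude for $gg\to c\bar c$
is the unit matrix times
\begin{equation}
\frac{2X_1(X_2-2\zeta_2)}{L_1}+(1\leftrightarrow2)=\frac2{L_1}+\frac2{L_2},
\end{equation}
since $X_1(X_2-2\zeta_2)=1-\lambda L_1/\kappa$ on this cut. The exchanged gluon
has momentum $K=(1-x,\frac12nx-1,-\lambda)$, with $K^2=-wx/2$, and the antiquark
current is $-(2p+K)^\mu-\Sigma^\mu$, where $\Sigma^\mu B_\mu=\Sigma(K,B)$. We may
drop terms with two gluon spin vertices, because
$\Sigma^\mu\Sigma_\mu\propto1$ and $\Sigma^\mu\Gamma\Sigma_\mu\propto\Gamma$. We
may also drop anticommutators of traceless matrices. The photon emitted after,
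before and at the gluon vertex then gives
\begin{align}
&-\frac1{K^2}\Big[-\frac2w\,\Gamma\,\Sigma(K,2p+k)
+\frac{8\epsilon\cdot l}{wx}\,\Sigma(K,p)+2\Sigma(K,\epsilon)\Big]\nonumber\\
&\quad\doteq\frac{2\sqrt2\lambda}{wx}\Big[\{2;0\}
-\frac4{wx}\big\{\tfrac14(n+2)x-1;\lambda\big\}-\{1;0\}\Big]
=\frac{8\sqrt2\,\lambda}{w^2x^2}\{1-x;-\lambda\}.
\end{align}
Restoring $4\pi\alpha_sC_F$ and dividing by Eq.~(\ref{born}), we find
\begin{equation}
\{b_1;b_2\}_{c\bar c}=\frac{C_F\,a\bar a}{2nw^2}\int dx\,
\Big\langle\frac{\lambda}{x^2}\Big(\frac1{L_1}+\frac1{L_2}\Big)
\{1-x;-\lambda\}\Big\rangle. \label{cutcc}
\end{equation}

Next, we consider the $c\bar cg$ cut. The gluon has momentum
$q=(z,\chi x-1,-\lambda)$, with $z=1-x$ and $\zeta=-\lambda/z$. If it is emitted
with negative helicity, no spin vertex occurs in $gg\to c\bar cg$, and the
amplitude is a number $S$. If it is emitted with positive helicity, its spin
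vertex is
\begin{equation}
G=-\sqrt2\,z\begin{pmatrix}-\tz&-\tz^2\\1&\tz\end{pmatrix},
\end{equation}
and the amplitude is a multiple of $1$ plus $TG$. Here $T$ is the amplitude with
the gluon replaced by a unit scalar vertex on the quark line, and with $q$ as
the reference momentum of $e_1$ and $e_2$.

To see this, we treat the gluons as a classical field, as in Ref.~\cite{RS}.
The chiral part ${\cal F}$ of the field strength, which forms the spin vertex,
vanishes for gluons 1 and 2 alone. To first order in the third wave, the field
equation and Bianchi identity reduce to
$({\cal D}^0+\vec{\cal D}\cdot\vec\sigma){\cal F}=0$, with ${\cal D}$ the
covariant derivative in the field of the first two. That field is a combination
of $e_1$ and $e_2$, and in the stated gauge
$(e_i^0+\vec e_i\cdot\vec\sigma)G=0$. The plane wave proportional to $G$ is
therefore an exact solution. It is the only perturbative one, since all other
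momenta are off shell.

The Compton amplitudes for the two gluon helicities are
\begin{equation}
C_\pm=-\frac{\Gamma V_\pm}{w}+\frac{V_\pm(2\epsilon\cdot l+\Gamma)}{wx}
+2\epsilon\cdot\epsilon_\pm,\qquad V_+=\sqrt2\zeta,\quad V_-=\sqrt2\tz-G,
\end{equation}
with $\epsilon\cdot\epsilon_+=0$. Thus
$C_+=2\lambda^2/(zwx)+2\lambda\sigma_+/x\doteq0$, so the spin independent part
of the positive helicity production amplitude is not needed. The other terms
are
\begin{equation}
C_+G\doteq-\frac{2\sqrt2\lambda}{wx}\{w-\tfrac12nz;\lambda\},\qquad
C_-\doteq-\frac{2z}{wx}\{-\tfrac12nz;\lambda\}.
\end{equation}
With $U=\lambda T+zS/\sqrt2$, the sum $C_+GT+C_-S$ gives
\begin{equation}
\{b_1;b_2\}_{c\bar cg}=\frac{a\bar a}{8nw}\int\frac{dx}{x}\,
\big\langle\{\tfrac12nzU-w\lambda T;\,-\lambda U\}\big\rangle. \label{cutcg}
\end{equation}

Relative to the Born term, the color orderings with $q$ between gluons 1 and 2
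have weight $C_F-N_c/2$, and the other four have weight $C_F$. Hence
$T=C_FT_{\rm ab}-\frac12N_c(T_{12}+T_{21})$, and likewise for $S$ and $U$, where
the sum of all six orderings is the abelian amplitude. It is gauge invariant by
itself, so we evaluate it with our original vectors $e_i$. With
$Z_2=X_2-2\zeta_2$,
\begin{align}
T_{\rm ab}&=\frac{2\zeta_1\zeta_2(w+4)}{wa\bar a}
-2\Big[\frac{X_1}{L_1}\Big(\frac{\zeta_2}a+\frac{Z_2}{wx}\Big)
+(1\leftrightarrow2)\Big],\nonumber\\
U_{\rm ab}&=-2\Big[\frac{X_1}{L_1}\Big((r\lambda+z\kappa)\frac{\zeta_2}a
+\frac{2\lambda Z_2}{wx}\Big)+(1\leftrightarrow2)\Big]. \label{ab}
\end{align}
The three terms of $T_{\rm ab}$ have $q$ next to the quark, in the middle and
next to the antiquark. In $U_{\rm ab}$ they are multiplied by $0$,
$r\lambda+z\kappa$ and $2\lambda$.

The ordered amplitude $T_{12}$ is a single diagram. For $S_{12}$ we use the
known amplitude for a massive scalar and three gluons of equal
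helicity~\cite{allplus},
$S_{12}=2\sqrt2\,[1|l(k_1-q)|2]/(aL_1\langle q1\rangle\langle q2\rangle)$, with
the constant fixed by its soft limit. Our spinors are
$\langle i|=\sqrt{k_i^+}(1,\tz_i)$ and $|i]=\sqrt{k_i^+}(1,\zeta_i)^T$, with
$\langle ij\rangle=\sqrt{k_i^+k_j^+}(\tz_i-\tz_j)$ and
$[ij]=\sqrt{k_i^+k_j^+}(\zeta_j-\zeta_i)$. This gives
\begin{equation}
T_{12}=-\frac{2(\chi+\zeta_1\tz)(1+\zeta_2\tz)}{aL_1(\tz-\zeta_1)(\tz-\zeta_2)},
\qquad
\frac{zS_{12}}{\sqrt2}=\frac{2\big[(\zeta_2-\zeta_1)L_1
+z(\chi+\zeta_1\tz)(\zeta-\zeta_2)\big]}{aL_1(\tz-\zeta_1)(\tz-\zeta_2)}.
\label{ord}
\end{equation}

We perform the phase averages as contour integrals in $\lambda$, setting
$\tilde\lambda=\rho/\lambda$. Every integrand vanishes at $\lambda=0$. The poles
are at $L_i=0$ and, for the ordered amplitudes, at $\tz=\zeta_i$. It is enough to
treat $i=1$. The poles with $i=2$ follow from $r\leftrightarrow\bar r$ and
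$\lambda\to-\lambda$, which changes the sign of $b_1$ but not of $b_2$.

Since $xL_1=r[1+X_1(x\zeta_1-\tilde\lambda)]$, we parametrize the zero of $L_1$
inside the contour by $X_1=\zeta_1v$ and
$x\zeta_1-\tilde\lambda=-1/(\zeta_1v)$, with $v>0$. The condition
$\lambda\tilde\lambda=\rho(x)$ becomes
\begin{equation}
x=v+\frac{r\rho(v)}{h_\xi v}=\frac r{h_\xi}\Big(\zeta_1^2v+n-\frac1v\Big),
\qquad \lambda=\zeta_1(x-v), \label{xv}
\end{equation}
where $h_\xi=r(\zeta_1^2+\xi)$ equals $n$ for $c\bar c$ and $h$ for $c\bar cg$.
This map is increasing and fixes the endpoints. The residue of $1/L_1$ in the
average is $1/[r(\zeta_1^2v+1/v)]$, so the pole contributes
\begin{equation}
\int dx\,\Big\langle\frac f{L_1}\Big\rangle\to\int\frac{dv}{h_\xi v}\,f .
\end{equation}
On the $c\bar cg$ cut, at this pole,
$z=r(1-v)(1+\zeta_1^2v)/(hv)$ and $\tz=-(\zeta_1^2v+\chi)/[\zeta_1(1-v)]$.
With $v_0=wr/2n$ and $\nu=n-2/v$, Eq.~(\ref{ord}) reduces to
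\begin{equation}
L_1U_{12}=\frac{\kappa v(1-v)}{na(v+v_0)}(w^2x+2\nu),\qquad
L_1\lambda T_{12}=\frac{\kappa v(1-v)}{na(v+v_0)}(\chi wx+\nu).
\end{equation}
Equation~(\ref{ab}) gives the same two expressions multiplied by $1-a/(wx)$.
This factor is $q\cdot k_2/q\cdot p$, the usual ratio of the abelian and ordered
four-point amplitudes, which checks Eq.~(\ref{ord}) against Eq.~(\ref{ab}).

The pole $\tz=\zeta_1$ lies at $\lambda=-(\chi x-1)/\zeta_1$, and is inside the
contour for $x<\bar a/h$. There $L_2=\bar a-wx$. The coefficients of
$1/(\tz-\zeta_1)$ in $U_{12}+U_{21}$ and $\lambda(T_{12}+T_{21})$ are,
respectively,
\begin{equation}
-\frac{R}{n}(4+w^2x),\qquad -\frac{R}{n}\,w(\chi x-1),\qquad
R=\frac1a-\frac1{\bar a-wx},
\end{equation}
and each enters the average with a factor $-1/\zeta_1$.

Collecting the residues in Eqs.~(\ref{cutcc}) and (\ref{cutcg}), we obtain
\begin{equation}
\{b_1;b_2\}=\frac{\kappa a\bar a}{2nw}\,\{I_1-\bar I_1;\ I_2+\bar I_2\},
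\end{equation}
\begin{align}
\{I_1;I_2\}={}&\frac{C_F}{nwr}\int_{1-\beta}^{1+\beta}dv\,\frac{x-v}{vx^2}
\,\{1-x;\,-\zeta_1(x-v)\}\nonumber\\
&+\frac1{4nha}\int_{1/\chi}^1dv\,\frac{1-v}{v+v_0}
\Big[C_F\Big(1-\frac a{wx}\Big)-\frac{N_c}2\Big]
\Big\{\Psi;\,-\zeta_1\frac{x-v}x(w^2x+2\nu)\Big\}\nonumber\\
&-\frac{N_c}{4n^2\bar r}\int_{1/\chi}^{\bar a/h}dx\,R\,
\Big\{\Omega;\,\frac{(\chi x-1)(4+w^2x)}{\zeta_1x}\Big\}. \label{I}
\end{align}
Here $x(v)$ is given by Eq.~(\ref{xv}), with $\xi=n/2$ in the first line and
$\xi=\chi$ in the second, and
\begin{equation}
\Psi=\nu\Big(\frac2x-n\Big)-\frac{w^2}2(w+nx),\qquad
\Omega=\frac{w^2+2n}x-2n-\frac{w^2}2(w+nx).
\end{equation}
All the integrands are rational, and none is singular in its range.

We carry out the integrals for $b_1$. Let $v_\pm$ be the endpoints,
$\delta=v_+-v_-$, and
\begin{equation}
J_y=\frac{2\beta}{a\tau}\artanh(y\tau),\qquad \tau=\sqrt{\frac{wr}{2a}}.
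\end{equation}
Put $J=J_1$ for $c\bar c$ and $J=J_\beta$ for $c\bar cg$, and let
$D=[\ln(v_+/v_-)-\frac12nrJ]/\bar r$. Since $vx$ is quadratic in $v$ and $x=v$
at the endpoints,
\begin{align}
\int\frac{dv}{vx}&=h_\xi J,&\int\frac{dv}x&=\frac{2h_\xi}nD,\nonumber\\
\int\frac{v\,dv}x&=\frac{2h_\xi}{n\bar r}(\delta+rJ-2rD),&
\int\frac{dv}{x^2}&=\frac{h_\xi}{na}(h_\xi J+\xi\delta).
\end{align}
These suffice for the first line of Eq.~(\ref{I}). For the second we need two
decompositions. The first comes directly from Eq.~(\ref{ab}), using
$r\lambda+z\kappa=\kappa(1-v)$ and $\zeta_1Z_2/x=w/2+1/(vx)$:
\begin{align}
\frac{r(1-v)\Psi}{2na(v+v_0)}\Big(1-\frac a{wx}\Big)={}&
\frac{n^2r(1-v)(1-x)}{4ax}
+\frac{x-v}x\Big[(nx-2)\Big(\frac12+\frac1{wvx}\Big)-\frac{nw}{2a}\Big],\\
\frac{(1-v)\Psi}{v+v_0}={}&\frac{hE}{n(v+v_0)}-\frac{4n}{rx}+\frac{2n^3a}{wrhv}
+\frac{n^2w^2(\bar rv+2r)}{4h}\nonumber\\
&+\frac{w^3}2+n^2-\frac{nw^2\bar r}4,
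\end{align}
where $E=-8n/(wr)-n^2-\frac12w(w^2+na)$. The pole at $-v_0$ gives
$\ln[\chi h/(\chi a-w)]$. Because $\Omega(a/w)=wrE/2a$, the third line of
$\bar I_1$ supplies $\ln[\bar h(\chi a-w)/(\chi a\bar a)]$ with the same
coefficient, and $\ln(\chi a-w)$ cancels. The result is
\begin{equation}
b_1=\frac{\kappa a\bar a}{2nw}\Big[C_F(F-\bar F)-\frac{N_c}2(H-\bar H)\Big],
\label{b1}
\end{equation}
where now $D=(\ln\chi-\frac12nrJ_\beta)/\bar r$ and
\begin{align}
F={}&\frac1w\Big[\frac{2\artanh\beta}{n\bar r}
+\Big(\frac1r-\frac1{\bar r}\Big)J_1-\frac{J_1+\beta}{ra}\Big]\nonumber\\
&+\frac{[(w^2+2)wr-4n]J_\beta-[(w^2+2w+8)wr+8n]D+4w}{4nwra}\nonumber\\
&+\frac{n^2\ln\chi}{2wrh^2}
+\frac w{16\chi h}\Big[\frac{2w^3}{na}-\frac{n^2w}{\chi a}+\frac{2n^2}h\Big],
\label{F}\\[4pt]
H={}&\frac E{4n^2a}\ln\frac{h\bar h}{a\bar a}-\frac{2D}{nra}
+\frac{n^2\ln\chi}{2wrh^2}\nonumber\\
&+\frac{w^2+2n}{2n^2\bar r}\Big(\frac1a-\frac1{\bar a}\Big)\ln\frac{\chi\bar a}h
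-\frac{nw^3\bar r}{16\chi ah^2}. \label{H}
\end{align}

Two further checks are available. The apparent poles of $F$ and $H$ at $r=0$
cancel, as they must for $b_1$ to vanish along the beam. Also, the two cuts share
a pentagon diagram, which gives the double pole at $x=0$. Its residue in the
$C_F$ part of Eq.~(\ref{cutcg}) is equal and opposite to that in
Eq.~(\ref{cutcc}). This confirms the relative sign and normalization of the two
cuts.

The high energy limit is instructive. For $\hat s\gg M^2$ at fixed
$c=\cos\theta$, Eqs.~(\ref{b1})--(\ref{H}) give
\begin{align}
b_1\simeq\frac{p_T}{8M}\bigg\{&C_F\Big[\ln\frac{(1+c)(3-c)}{(1-c)(3+c)}
-\frac{16c(3-c^2)}{(9-c^2)^2}\Big]\nonumber\\
&-\frac{N_c}2\Big[c\ln\frac{9-c^2}{1-c^2}+\frac{16c(3+c^2)}{(9-c^2)^2}\Big]
\bigg\}. \label{asy}
\end{align}
At $c=\frac12$ this is $-0.215\,p_T/M$. The linear growth has a simple origin.
The Born amplitude needs a helicity flip on the charm line and so carries a
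factor $m_c$, while the one-loop amplitude for a longitudinal $J/\psi$ needs
none. The coefficient $b_2$ has no such enhancement. At $\theta=90^\circ$, for
example, Eq.~(\ref{I}) tends to
\begin{equation}
b_2=\frac{N_c}{16}\Big(\ln3-\frac89\Big)
-\frac{C_F}4\Big(\ln\frac32-\frac7{18}\Big)=0.034 .
\end{equation}

Finally, we consider the size of the effect. Table~1 lists values obtained by
direct substitution in Eqs.~(\ref{b1})--(\ref{H}). For $\alpha_s=0.25$ and
$\cos\theta=\frac12$, the resolving power $A_1/(\Delta g/g)$ rises from about
1\% at $p_T=2$~GeV to 17\% at $p_T=7.8$~GeV. In this range $A_1$ has the sign of
$\Delta g$. It is measured as the average of $5\sin2\vartheta\sin\varphi$, with
each event signed by the proton helicity. For $N$ events, full polarization and
a $1+\cos^2\vartheta$ distribution, its statistical uncertainty is
$\delta A_1=\sqrt{50/7N}\approx2.7/\sqrt N$. If $\Delta g/g=0.3$, a three standard
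deviation signal at $p_T=5$~GeV needs about $10^5$ events. This is demanding.
Where two polarized protons are available, $A_{LL}$ will usually give the
magnitude of $\Delta g$ more precisely, and $A_1$ adds the sign.

In conclusion, $J/\psi+\gamma$ production measures $\Delta g/g$ linearly, with
only one polarized proton. We have calculated the spin dependent cross section
in Eq.~(\ref{Adef}) completely at its first nonvanishing order,
$\alpha\alpha_s^3$, and for any $\hat s/M^2$. The expansion requires a hard
photon and $\alpha_s|b_1|\ll1$. The denominator of the asymmetry is taken at
lowest order. Real emission, which is large at high $p_T$~\cite{liwang,lansberg},
will dilute the asymmetry unless the photon and $J/\psi$ are required to balance.
The part of the cross section that is odd under interchange of the beams cancels
in our observable, and we have not calculated it; an experiment must therefore
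correct for any forward-backward imbalance of its acceptance. As in
Ref.~\cite{DK}, we have used the color singlet model at lowest order in the quark
velocity, without color octet channels or feed-down. Within that model the same
formulas apply to $\psi(2S)+\gamma$ and $\Upsilon+\gamma$.

\begin{table}[h]
\centering
\begin{tabular}{c|c|c|c|c|c|c}\hline\hline
$\sqrt{\hat s}/M$ & $p_T$ (GeV) & $F-\bar F$ & $H-\bar H$ & $b_1$
& $1+\hat a_{LL}$ & $A_1/(\Delta g/g)$\\ \hline
2 & 2.0 & $-0.045$ & 0.013 & $-0.033$ & 1.45 & 1.2\% \\
3 & 3.6 & $0.015$ & 0.247 & $-0.133$ & 1.48 & 4.9\% \\
4 & 5.0 & $0.085$ & 0.458 & $-0.241$ & 1.50 & 9.0\% \\
6 & 7.8 & $0.177$ & 0.707 & $-0.452$ & 1.51 & 17\% \\ \hline\hline
\end{tabular}
\caption{Representative values of the single-spin resolving power at
$\cos\theta=\frac12$, for $M=3.1$~GeV, $N_c=3$ and $C_F=4/3$. The last column
takes $\alpha_s=0.25$ and is proportional to $\alpha_s$. No entry depends on the
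parton distributions or on the $J/\psi$ wavefunction.}
\end{table}

\end{document}
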